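\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst,amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\T{{\cal T}}
\def\Sg{\Sigma}
\def\Ga{\Gamma}
\def\sg{\sigma}
\def\ga{\gamma}
\def\ka{\kappa}
\def\vf{\varphi}
\def\Spec{{\rm Spec}}
\def\hb{\hfill\vrule height0.18cm width0.14cm\par}
\newcommand{\st}[1]{\par\medskip{\bf #1}}

\title{Closed characteristics on non-degenerate P-cyclic symmetric star-shaped hypersurfaces in ${\bf R}^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg\subset\R^{2n}$ be a non-degenerate compact star-shaped hypersurface, invariant under a symplectic orthogonal matrix $P$ which generates a free action of a cyclic group of order $k\geq2$. We assume neither convexity nor any condition on indices or mean indices. We prove that $\Sg$ carries at least $n$ geometrically distinct closed characteristics if the eigenvalues of $P$ satisfy a non-resonance condition, which holds for $P=e^{2\pi J/k}$ with $k\geq4$, and also for arbitrary $P$ if $k\geq\max\{3,(n-1)/2\}$. If $P$ is non-resonant and $k$ is even, the number of closed characteristics is exactly $n$ or infinite. In the first case they are all P-cyclic symmetric and non-hyperbolic, and $\Sg$ is dynamically convex.}
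\end{abstract}

\section{Introduction and main results}

This paper is concerned with the number of closed characteristics on symmetric hypersurfaces which need not be convex. Let $n\geq2$, and let $\Sg\subset\R^{2n}$ be a smooth compact hypersurface, strictly star-shaped with respect to the origin. A {\it closed characteristic} $(\tau,y)$ on $\Sg$ is a solution of
\begin{equation}\label{cc}
\dot y=JN_\Sg(y),\qquad y(\R)\subset\Sg,\qquad y(\tau)=y(0).
\end{equation}
Here $J$ is multiplication by $\sqrt{-1}$ on $\R^{2n}=\C^n$, and $N_\Sg(y)$ is the outward normal with $N_\Sg(y)\cdot y=1$. We write $\T(\Sg)$ for the set of prime closed characteristics, two of them being identified when they have the same image. We call $\Sg$ {\it non-degenerate} if no transverse return map of a closed characteristic has a root of unity as an eigenvalue. Let $\mu(y,m)$ be the Conley--Zehnder index of the $m$-th iterate of $y$. Then $y$ is {\it alternating} if $\mu(y,2)-\mu(y,1)$ is odd, and $\Sg$ is {\it dynamically convex} if $\mu(y,m)\geq n+1$ for all $y$ and $m$.

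Let $P$ be a symplectic orthogonal matrix with $P^k=I$ and $\ker(P^l-I)=0$ for $1\leq l<k$, where $k\geq2$. As a unitary matrix of $\C^n$ it has eigenvalues $e^{2\pi\sqrt{-1}\ell_i/k}$, $1\leq i\leq n$, with each $\ell_i$ prime to $k$. Denote by ${\cal S}_P(2n)$ the set of non-degenerate hypersurfaces as above with $P\Sg=\Sg$. A closed characteristic $y$ is {\it P-cyclic symmetric}, or just {\it symmetric}, if $Py(\R)=y(\R)$. We say that $P$ is {\it non-resonant} if, for all $1\leq i,j\leq n$,
\begin{equation}\label{nr}
\ell_i+\ell_j\not\equiv0\pmod k,\qquad\mbox{and}\qquad 2\ell_i+\ell_j\not\equiv0\pmod k\ \mbox{ when $k$ is odd}.
\end{equation}

It is conjectured that every star-shaped hypersurface satisfies
\begin{equation}\label{conj}
{}^\#\T(\Sg)\geq n,
\end{equation}
and more precisely that ${}^\#\T(\Sg)\in\{n,\infty\}$; see \cite{Eke,CGG1}. One closed characteristic exists by the work of P. Rabinowitz \cite{Rab}. For $n=2$ both statements are known \cite{CHHL}. For convex $\Sg$, Y. Long and C. Zhu \cite{LoZ} obtained $[\frac n2]+1$ closed characteristics, and $n$ of them in the non-degenerate case. C. Liu, Y. Long and C. Zhu \cite{LLZ} proved (\ref{conj}) for convex $\Sg=-\Sg$, and H. Liu \cite{Liu} proved it for convex $\Sg=P\Sg$ with any $P$ as above. In 2024, E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG1} proved (\ref{conj}) for all dynamically convex $\Sg$. They also obtained ${}^\#\T(\Sg)\in\{n,\infty\}$ for non-degenerate dynamically convex $\Sg$ when $\Sg=-\Sg$ \cite{CGG1}, or when $n=3$ \cite{CGG2}.

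For non-degenerate $\Sg$, dynamical convexity in the proof of (\ref{conj}) has been relaxed to other index conditions. H. Duan, H. Liu, Y. Long and W. Wang \cite{DLLW} exclude zero mean indices and certain low indices. Z. Fan and Z. Zhao \cite{FZ} require all mean indices to have absolute value at least one. Without such conditions, it is not known for $n\geq3$ whether a non-degenerate $\Sg$ has three closed characteristics; see \cite{CGG2}.

We show that for a large class of P-cyclic symmetries no convexity or index condition is needed.

\st{Theorem 1.1.} {\it Let $\Sg\in{\cal S}_P(2n)$. Then ${}^\#\T(\Sg)\geq n$ in each of the following cases:

(a) $P$ is non-resonant;

(b) $P$ is arbitrary, $k\geq3$ and $n\leq2k+1$;

(c) $P$ is arbitrary and $n\leq3$.

\noindent In case (a), if $\T(\Sg)$ is finite, at least $n$ closed characteristics are P-cyclic symmetric.}

\st{Theorem 1.2.} {\it Let $P$ be non-resonant, $k$ even and $\Sg\in{\cal S}_P(2n)$. Then ${}^\#\T(\Sg)=n$ or $\infty$. In the first case the closed characteristics $(\tau_j,y_j)$, $1\leq j\leq n$, are P-cyclic symmetric, the ratios $\tau_i/\tau_j$ with $i\neq j$ are irrational, and
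\begin{equation}\label{ell}
\mu(y_j,m)=n-1+2\sum_{i=1}^n\Big[\frac{m\tau_j}{\tau_i}\Big],\qquad m\in\N.
\end{equation}
In particular $\Sg$ is then dynamically convex, and no $y_j$ is hyperbolic.}

\medskip
The next result holds for every $P$, including $P=-I$.

\st{Theorem 1.3.} {\it Let $\Sg\in{\cal S}_P(2n)$ and ${}^\#\T(\Sg)<\infty$. Let $r_0$ be the number of symmetric closed characteristics if $k$ is even, and the number of non-alternating symmetric ones if $k$ is odd. Then $r_0\leq n$, with equality if and only if all closed characteristics are symmetric. A non-symmetric closed characteristic has $k$ geometrically distinct images under the powers of $P$.}

\st{Remark 1.4.} (i) The matrix $e^{2\pi J/k}$ is non-resonant for all $k\geq4$. For example, a non-degenerate star-shaped hypersurface with $J\Sg=\Sg$ has exactly $n$ or infinitely many closed characteristics. To our knowledge, Theorem 1.2 is the first such dichotomy for $n\geq3$ without a hypothesis on indices. The last assertion of Theorem 1.1 gives a partial answer to the question of \cite{ALM}, whether there are always $n$ symmetric closed characteristics.

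(ii) We do not prove (\ref{conj}) for every symmetric star-shaped hypersurface. In each dimension, Theorem 1.1 leaves open finitely many conjugacy classes of $P$, among them $P=-I$ for $n\geq4$. We also need non-degeneracy, which is not assumed in \cite{Liu} or in the lower bound of \cite{CGG1}.

(iii) We use homogeneous generating functions and the nonlinear Maslov index of A. Givental \cite{Giv}, extended to lens spaces in \cite{GKPS}. The idea of combining a Smith inequality with a bound on bar lengths is due to E. Shelukhin \cite{She}. It was carried out with generating functions by S. Allais \cite{All}, and for Reeb flows in \cite{CGG1}, where dynamical convexity is needed to conclude. Lemma 3.5 adapts the multiplication argument of \cite{KS}. There are two new steps. The first is a Smith inequality for $\Z_p\times\Z_p$ (Proposition 3.7), which forces the non-contractible orbits in each free homotopy class of the quotient to have indices of one parity. The second is the identity (\ref{key}), a second order companion of the resonance identity of \cite{Vit}, which recovers the eigenvalues of $P$ from the symmetric closed characteristics.

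\medskip
Section 2 contains the index computations. Section 3 sets up a finite dimensional variational problem and proves the Smith inequality. The theorems are proved in Section 4.

Throughout, $[x]$ is the integer part of $x$, $B(x)=x-[x]-\frac12$, and $\Ga=\{I,P,\dots,P^{k-1}\}$. The positive and negative indices of a quadratic form are denoted by $n_\pm$.

\section{Index theory for symmetric closed characteristics}

Let $\Sg\in{\cal S}_P(2n)$, let $j$ be its gauge function, and put $H=j^2/2$. The flow $\vf^t$ of $\dot z=J\nabla H(z)$ is positively homogeneous of degree one, commutes with $\Ga$, and restricts to the flow of (\ref{cc}) on $\Sg$.

For a symplectic path $\Psi$ starting at $I$, let $i(\Psi)$ be its Maslov-type index \cite{Lon}, that is, the lower semicontinuous extension of the Conley--Zehnder index. The path $e^{2\pi\omega sJ}$, $0\leq s\leq1$, in $\R^2$ has index $2\omega+2B(-\omega)$. For $g\in\Ga$, the Maslov $g$-index \cite{LT} is
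$$ i^g(\Psi)=i(g^{-1}\Psi*\xi)-i(\xi), $$
where $\xi$ is a path from $I$ to $g^{-1}$, traversed first. We use the following case of the precise iteration formula.

\st{Lemma 2.1.} (cf. Theorem 8.3.1 of \cite{Lon}) {\it Suppose that the endpoint of $\Psi$ is the direct sum of the identity of a symplectic plane and a map with no root of unity as an eigenvalue. Then there are $c\in\Z$ and irrational numbers $\omega_1,\dots,\omega_e$, $e\geq0$, such that}
$$ i(\Psi^m)=mc+2\sum_{j=1}^e[m\omega_j]+e-1,\qquad m\in\N. $$

Let $(\tau,y)\in\T(\Sg)$ and $\Phi_y(t)=d\vf^t(y(0))$. The stabilizer $\Ga_y\subset\Ga$ of $y(\R)$ acts freely on $y(\R)$ by time translations. If $d_y$ is its order and $a_y=\tau/d_y$, it therefore has a generator $g_y$ with $y(t+a_y)=g_yy(t)$. For $m\in\N$ and $g=g_y^m$ define
$$ I_y(m)=\begin{cases} i^g(\Phi_y|_{[0,ma_y]}),& g\neq I,\\
i^g(\Phi_y|_{[0,ma_y]})-2n=i(\Phi_y|_{[0,ma_y]})-n,& g=I.\end{cases} $$
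Thus $\mu(y,m)=I_y(md_y)+n+1$. Put also
$$ A(P^\ga)=\sum_{i=1}^nB\Big(\frac{\ga\ell_i}k\Big)\quad\mbox{for }k\nmid\ga,\qquad A(I)=\frac n2. $$

\st{Lemma 2.2.} {\it The parity of $I_y(m)$ depends only on that of $m$. There are $\Delta_y\in\R$ and irrational $\omega_1,\dots,\omega_e$ such that
\begin{equation}\label{iter}
I_y(m)=m\Delta_y-1-2\sum_{j=1}^eB(m\omega_j)-2A(g_y^m).
\end{equation}
If $\Delta_y>0$, $K$ is a multiple of $d_y$ and $0<m_0\leq K$, then as $s\to0^+$,}
\begin{equation}\label{abel}
\sum_{q\geq0}e^{-sI_y(m_0+qK)}=\frac1{K\Delta_ys}+\frac12-\frac{m_0}K+\frac{1+2A(g_y^{m_0})}{K\Delta_y}+o(1).
\end{equation}

{\bf Proof.} Write $a=a_y$ and $g_y=e^{2\pi JW}$, where $W$ is diagonal in an eigenbasis of $P$ with real entries $W_1,\dots,W_n$. Put $\Psi(t)=e^{-2\pi JWt/a}\Phi_y(t)$. Since $\Phi_y(t+a)=g_y\Phi_y(t)g_y^{-1}\Phi_y(a)$, we have $\Psi(t+a)=\Psi(t)\Psi(a)$. The matrix $\Psi(a)$ fixes $y(0)$ and $\dot y(0)$, and $\Psi(a)^{d_y}=\Phi_y(\tau)$. So Lemma 2.1 applies to $\Psi|_{[0,a]}$.

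The path $\Psi|_{[0,ma]}$ is homotopic to $g^{-1}\Phi_y*\xi$, where $\xi(t)=e^{-2\pi JWt}$, $0\leq t\leq m$. Moreover
$$ i(\xi)=\sum_i\big(-2mW_i+2B(mW_i)\big)\equiv n\pmod2. $$
This gives the assertion on parity, and (\ref{iter}) with $\Delta_y=c+2\sum\omega_j+2\sum W_i$.

Along the progression $m=m_0+qK$, the sequence $x_m=I_y(m)-m\Delta_y$ is bounded. By equidistribution its mean is $-1-2A(g_y^{m_0})$. Now use $e^{-sx_m}=1-sx_m+O(s^2)$ and
$\sum_qe^{-sm\Delta_y}=(K\Delta_ys)^{-1}+\frac12-\frac{m_0}K+O(s)$ to get (\ref{abel}).\hb

\medskip
For a unit $a$ modulo $k$, let $B_a(\ga)=B(\ga a/k)$, a function of $\ga\in\Z/k\setminus\{0\}$. Clearly $B_{-a}=-B_a$. The following fact is classical; cf. \cite{Oka}.

\st{Lemma 2.3.} {\it If $k\geq3$, the functions $B_a$, with $a$ running through representatives of the units modulo $\pm1$, are linearly independent.}

{\bf Proof.} Let $\sum_ax_aB_a=0$, where the sum is over all units and $x_{-a}=-x_a$. For a unit $b$,
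$$ \sum_{\ga\neq0}B_a(\ga)e^{2\pi\sqrt{-1}\ga b/k}=-\frac{\sqrt{-1}}2\cot\frac{\pi ba^{-1}}k. $$
Hence $\sum_ax_a\cot(\pi ba^{-1}/k)=0$. Multiply by $\chi(b)$, where $\chi$ is an odd Dirichlet character modulo $k$, and sum over $b$. Since $\sum_b\chi(b)\cot(\pi b/k)=\frac{2k}\pi L(1,\chi)\neq0$, we obtain $\sum_ax_a\chi(a)=0$ for all odd $\chi$. So $x=0$.\hb

\section{Variational properties and a Smith inequality}

In this section $\Sg\in{\cal S}_P(2n)$ and $\T(\Sg)$ is finite. We fix a prime $p$ dividing $k$ and let $\Ga_p\subset\Ga$ be the subgroup of order $p$. Cohomology has coefficients in $\F_p$. The ring $R=H^*(B\Ga_p)$ is one dimensional in each degree $\geq0$. It is generated by $\theta\in R^1$ and its Bockstein $w\in R^2$, and it is free of rank two over $\F_p[w]$.

For $g\in\Ga$ put
$$ \Spec_g=\{t\in\R\mid\vf^t(z)=gz\mbox{ for some }z\neq0\}. $$
This is a discrete set, and a time outside it is called {\it regular} for $g$. Let $\tau_{\min}$ be the least period of a closed characteristic.

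Since $\nabla H$ is Lipschitz, there is $\epsilon_0>0$ such that $z\mapsto v=\frac12(z+\vf^t(z))$ is a homeomorphism of $\R^{2n}$, and a diffeomorphism away from $0$, for $|t|\leq\epsilon_0$. The elementary generating function $h_t(v)=\frac12Jz\cdot\vf^t(z)$ is $C^1$, smooth away from $0$, $\Ga$-invariant and positively homogeneous of degree two. It satisfies (cf. \cite{Giv,All})
\begin{equation}\label{gf}
\vf^t(z)-z=J\nabla h_t(v),\qquad h_{-t}=-h_t,\qquad \partial_th_t(v)=H(z)\geq c_0|v|^2
\end{equation}
for some $c_0>0$.

A {\it word} is a sequence $\sg=(h^1,\dots,h^N)$ of such functions, called its letters. Unless we say otherwise, $h^i=h_{t_i}$, and $\sum t_i$ is called the {\it time} of $\sg$. For $g\in\Ga$ consider sequences $(z_i,v_i)_{i\in\Z}$ in $\C^n\times\C^n$ with $(z_{i+N},v_{i+N})=(gz_i,gv_i)$, and put
\begin{equation}\label{F}
F_{\sg,g}=\sum_{i=1}^N\Big(Jv_i\cdot(z_{i+1}-z_i)-\frac12Jz_i\cdot z_{i+1}-h^i(v_i)\Big).
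\end{equation}
For $g\neq I$ let $E=E_{N,g}$ be the space of these sequences. For $g=I$ the function is unchanged when a constant is added to all the $z_i$, and we let $E=E_{N,I}$ be the quotient by these translations. In both cases $\Ga$ acts freely on $E\setminus\{0\}$.

The critical point equations say that $z_{i+1}-z_i=J\nabla h^i(v_i)$, and that $v_i-\frac12(z_i+z_{i+1})$ is independent of $i\in\Z$. This vector is fixed by $g$. So it vanishes if $g\neq I$, and it is removed by a unique translation if $g=I$. Hence, for a word of time $t$, critical points of $F_{\sg,g}$ correspond bijectively to solutions of $\vf^t(z_1)=gz_1$. By Euler's identity, if $t$ is regular for $g$, then $0$ is a regular value of $F_{\sg,g}$ on the unit sphere $S(E)$.

Define
$$ C_{\sg,g}=\{F_{\sg,g}\leq0\},\qquad M(\sg,g)=H^*_{\Ga_p}(E,E\setminus C_{\sg,g}). $$
Let $\pi:M(\sg,g)\to H^*_{\Ga_p}(E)=R$ be the natural map and $T(\sg,g)=\ker\pi$. The image of $\pi$ is the kernel of $R\to H^*_{\Ga_p}(E\setminus C_{\sg,g})$. This is a non-zero ideal closed under the Bockstein, so it equals $R^{\geq m}$ for some $m=m(\sg,g)$. At a regular time $T(\sg,g)$ is finite dimensional, and it is the $\F_p[w]$-torsion submodule of $M(\sg,g)$.

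If $F_{\sg,g}$ is a Hermitian form, then $T(\sg,g)=0$ and $m(\sg,g)=n_+(F_{\sg,g})$, which is even. This applies to the word $0^N$ with $N$ zero letters. Put $m_{N,g}=m(0^N,g)$. From now on, a class of cohomological degree $q$ is said to have {\it degree} $m_{N,g}-q$. The largest degree on which $\pi$ is non-zero is
$$ \ka(\sg,g)=m_{N,g}-m(\sg,g). $$

We use three kinds of maps between these modules.

{\it Continuation.} If $\sg\leq\sg'$ letter by letter, then $C_{\sg,g}\subset C_{\sg',g}$. This induces $M(\sg,g)\to M(\sg',g)$.

{\it Deformation.} Along a path of words with regular times, the cones move by an equivariant isotopy. The module of the whole family in $E\times[0,1]$ then restricts isomorphically to each $M(\sg_s,g)$. For an increasing path, the resulting isomorphism is the continuation map.

{\it Product.} Given points of $E_{N,I}$ and $E_{N',g}$, translate the first so that $z_1=z_1'$, and concatenate the two sequences. This embeds $E_{N,I}\times E_{N',g}$ in $E_{N+N',g}$ as the subspace $\{z_{N+1}=z_1\}$, with normal representation $\C^n$. On this subspace $F_{\sg\sg',g}=F_{\sg,I}+F_{\sg',g}$. The cross product, the Thom isomorphism and enlargement of supports give
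$$ M(\sg,I)\otimes M(\sg',g)\to M(\sg\sg',g). $$
Concatenation is associative, hence so is the product. It is $\F_p[w]$-bilinear and commutes with continuation. It can be formed in families, so it also commutes with deformation. Finally, $\pi(\alpha\beta)$ is a non-zero constant times $w^n\pi(\alpha)\pi(\beta)$, because the Euler class of $\C^n$ is a non-zero multiple of $w^n$.

For a one-letter word $(h_t)$ with $t\geq0$, the cone is all of $E_{1,I}=\C^n$, so $M=R$. Let $1$ be the generator for $t=0$.

\st{Lemma 3.1.} {\it Multiplication by $1$ is an isomorphism $M(\sg,g)\to M((0)\sg,g)$.}

{\bf Proof.} Let $(z_0,v_0)$ be the new variables. Put $\xi=z_1-z_0$ and $\eta=v_0-\frac12z_1-g^{-1}(v_N-\frac12z_N)$. Substitution in (\ref{F}) gives
$$ F_{(0)\sg,g}=F_{\sg,g}+J\eta\cdot\xi, $$
and the subspace defining the product is $\{\xi=0\}$. The set $C_{(0)\sg,g}\setminus\{\xi=0\}$ is a bundle of closed half-spaces, so its compactly supported cohomology vanishes. By Alexander duality, enlarging the support from $C_{(0)\sg,g}\cap\{\xi=0\}=\C^n\times C_{\sg,g}$ to $C_{(0)\sg,g}$ is an isomorphism in ordinary cohomology. It is then also one in equivariant cohomology.\hb

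\medskip
It follows that $m_{N+1,g}=m_{N,g}+2n$ and $m_{N,I}=2n(N-1)$, so degrees add under products. The words of given length and time form a convex set, and so do the ordered pairs of words with given times. Hence, at regular times, the modules and the continuation maps depend up to isomorphism only on the times. We write $M(t,g)$, $T(t,g)$, $\ka(t,g)$, and
$$ b(t,g)=\dim T(t,g). $$
The functions $\ka$ and $b$ are locally constant in $t$, and $\ka$ is non-decreasing.

If the letters of $\sg$ are non-negative, let $1_\sg\in M(\sg,I)$ be the continuation of $1^N$. By Lemma 3.1, multiplication by $1_\sg$ is an isomorphism followed by a continuation map. Comparison with a one-letter word shows that $M(t,I)$ is freely generated over $R$ by $1_\sg$ for $0<t<\tau_{\min}$. Therefore
\begin{equation}\label{init}
\ka(t,I)=b(t,I)=0\ \ (0<t<\tau_{\min}),\qquad \ka(0,g)=b(0,g)=0\ \ (g\neq I).
\end{equation}

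\st{Lemma 3.2.} {\it At regular times the following hold.

(i) $\ka(t,I)+\ka(-t,I)\geq-2n$.

(ii) $|\ka(t,g)-\ka(t,I)|\leq2n+1$, and $\ka(t,g)\to\infty$ as $t\to\infty$.

(iii) There is $C>0$ such that every $t\geq C$ is the time of a word $\sg$ with non-negative letters and $1_\sg\in w^{n+1}M(\sg,I)$.}

{\bf Proof.} (i) Let $\bar\sg=(-h^N,\dots,-h^1)$. Reversing the sequences identifies $F_{\bar\sg,I}$ with $-F_{\sg,I}$. Let $D=\dim_\R E=4nN-2n$, and let $V_\pm$ be the open subsets $\{\pm F_{\sg,I}>0\}$ of the lens space $S(E)/\Ga_p$. Put $m=m(\sg,I)$. If $m\geq1$, then $R^{m-1}$ restricts non-trivially to $V_+$. By Poincar\'e duality the generator of $H^{D-m}(S(E)/\Ga_p)$ can be supported in $V_+$, so it vanishes on $V_-$. Thus $m(\sg,I)+m(\bar\sg,I)\leq D$, which is also clear if $m=0$. This is (i).

(iii) Take $N$ letters equal to $s|v|^2$. Each generates the rotation by $2\arctan s$. The function (\ref{F}) with $g=I$ is then Hermitian. Whenever $N\arctan s\in\pi\Z$ it has a kernel of dimension $2n$, on which its $s$-derivative is negative. So for $s=c_0\epsilon_0$, its index $\ka$ tends to infinity with $N$. Its module has no torsion, so the unit is divisible by $w^{n+1}$ for large $N$. By (\ref{gf}) and continuation, the same two statements hold for $N$ letters $h_{\epsilon_0}$. Fix such an $N$, put $C=N\epsilon_0$, and add further non-negative letters as needed. We have also shown that $\ka(t,I)\to\infty$.

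(ii) Non-zero elements of $R$ of even degree are not zero divisors. Hence the product gives $\ka(s+t,g)\geq\ka(s,I)-1+\ka(t,g)$. For $g\neq I$, apply this to the pairs of times $(t,0)$ and $(-t,t)$, and use (\ref{init}) and (i).\hb

\medskip
Next we describe the effect of crossing a point $t_0>0$ of $\Spec_g$. The solutions of $\vf^{t_0}(z)=gz$ on $\Sg$ come from the pairs $(y,m)$ with $ma_y=t_0$ and $g_y^m=g$. We call these {\it pairs of class $g$, time $t_0$ and index $I_y(m)$}. We identify $(y,m)$ with $(fy,m)$ for $f\in\Ga_p$. A pair is {\it visible} unless $p$, $d_y$ and $I_y(m)-I_y(1)$ are all odd.

\st{Lemma 3.3.} {\it For small $\eta>0$ there is an exact triangle
$$ M(t_0-\eta,g)\to M(t_0+\eta,g)\to L(t_0,g)\to M(t_0-\eta,g), $$
whose first two maps preserve degrees and commute with $R$ and with the Bockstein. The module $L(t_0,g)$ has one two dimensional summand for each visible pair $(y,m)$ of class $g$ and time $t_0$, lying in degrees $I_y(m)+1$ and $I_y(m)+2$. The ideal $R^{\geq2}$ acts trivially on it. The class $\theta$ acts trivially on a summand if $p\nmid d_y$. For odd $p$ the Bockstein vanishes on $L(t_0,g)$.}

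{\bf Proof.} Use words with $N$ equal letters, where $N$ is large and divisible by $2m$ for all the pairs concerned. Write $F_t$ for the function and $C_t$ for the cone. The triangle is that of the triple $(E,E\setminus C_{t_0-\eta},E\setminus C_{t_0+\eta})$.

Each pair gives a circle of critical points $c(s)$ of $F_{t_0}$, with $z_i=y(s+(i-1)t_0/N)$. The Hessian is the function (\ref{F}) for the linearized letters. Its kernel is therefore $\ker(g^{-1}\Phi_y(t_0)-I)$, which is spanned by the radial direction and the direction of the circle. So $f=F_{t_0}|_{S(E)}$ is Morse--Bott at level $0$.

Near the critical circles we have $|df|^2\geq{\rm const}\,|f|$ and $\partial_tF_t<0$. Consequently, for small $\eta$, the value $0$ stays regular along the linear interpolations from $F_{t_0\pm\eta}$ to $f\mp\eta$ on $S(E)$. Thus $L(t_0,g)$ is the cohomology of the pair $(\{f>-\eta\},\{f>\eta\})/\Ga_p$. This is a sum over the critical circles in $S(E)/\Ga_p$ of the cohomology of the Thom spaces of the positive bundles. It remains to find their ranks and orientability.

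{\it Rank.} Switch on the linearized letters one after another. This gives quadratic forms $Q_t$, $0\leq t\leq t_0$, with kernels $\ker(g^{-1}\Phi_y(t)-I)$. By the linearization of (\ref{gf}), the derivative of $Q_t$ on its kernel is a negative multiple of $H''(y(t))\Phi_y(t)x\cdot\Phi_y(t)x$, the crossing form of $g^{-1}\Phi_y$. At a degenerate endpoint, both $n_-$ and $i$ are unchanged by a small backward rotation. Counting crossings as in \cite{RS} gives
$$ n_-(Q_{t_0})-n_-(Q_0)=i^g(\Phi_y|_{[0,t_0]}). $$
We have $n_+(Q_0)=m_{N,g}$, and the nullity of $Q_0$ is $2n$ for $g=I$ and $0$ otherwise. Hence $n_+(Q_{t_0})=m_{N,g}-I_y(m)-2$, which gives the stated degrees. Also $n_-(Q_{t_0})\equiv I_y(m)\pmod2$.

{\it Orientability.} Let $\rho$ be the shift $(z_i,v_i)\mapsto(z_{i+1},v_{i+1})$. It is an isometry of $E$ preserving $F_{t_0}$. We have $\rho c(s)=c(s+t_0/N)$ and $g_yc(s)=c(s+a_y)$. Orient the negative bundle over $s\in\R$. Then $\rho$ and $g_y$ act on this orientation by signs, and $\rho^{N/m}$ acts by $+1$ because $N/m$ is even.

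The map $g_y^{-1}\rho^{N/m}$ has finite order and fixes each $c(s)$. Its fixed space is $E_{N/m,g_y}$, on which $F_{t_0}$ is $m$ times the function belonging to $(y,1)$. So its determinant on the negative space is $(-1)^{I_y(m)-I_y(1)}$, and this is the sign of $g_y$. The holonomy around the circle in $S(E)$ is the $d_y$-th power of this sign. The positive bundle has the same holonomy, and for odd $p$ passing to the quotient by $\Ga_p$ does not affect orientability. Thus exactly the visible pairs contribute.

The ring $R$ acts through the cohomology of the circles, and for $p\nmid d_y$ the circle lifts to a closed curve in $S(E)$. For odd $p$ the contributing Thom spaces have torsion-free integral cohomology. This proves the remaining assertions.\hb

\st{Lemma 3.4.} {\it Let $\ka_\pm=\ka(t_0\pm\eta,g)$. Let $e_0$ and $e_1$ be the dimensions of the kernel and cokernel of $T(t_0-\eta,g)\to T(t_0+\eta,g)$.

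(i) $\dim L(t_0,g)=\ka_+-\ka_-+e_0+e_1$, and $\ka_+-\ka_-\leq2$.

(ii) If $\ka_-<q\leq\ka_+$, some visible pair of class $g$ and time $t_0$ has index $q-1$ or $q-2$.

(iii) If $\ka_+-\ka_-=2$, some visible pair of class $g$ and time $t_0$ has $p\mid d_y$. If moreover $p$ is odd, then $\ka_\pm$ are even.

(iv) If $b(t_0\pm\eta,g)=0$, there is at most one visible pair of class $g$ and time $t_0$. If there is one, its index is $\ka_-$ and $\ka_+=\ka_-+2$. Otherwise $\ka_+=\ka_-$.}

{\bf Proof.} Continuation is injective on $M/T={\rm im}\,\pi$. Its cokernel there is $R^{\geq m}/R^{\geq m+\ka_+-\ka_-}$, where $m=m_{N,g}-\ka_+$. This module occupies the degrees $\ka_-+1,\dots,\ka_+$ and is a subquotient of $L(t_0,g)$, on which $w$ acts trivially. The snake lemma and Lemma 3.3 now give (i), (ii) and (iv). On $R^{\geq m}/R^{\geq m+2}$ the class $\theta$ acts non-trivially, unless $p$ and $m$ are odd. In that case the Bockstein is non-zero, which Lemma 3.3 excludes. This gives (iii).\hb

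\st{Lemma 3.5.} {\it Let $\delta>0$. Suppose that $(0,\delta]$ and $[t,t+\delta]$ are disjoint from $\Spec_I\cup\Spec_g$, and that $\delta-t\notin\Spec_I$. Let $\alpha\in M(t,I)$ and $\beta\in M(\delta-t,I)$ have degrees adding up to $-2s$, $s\in\Z$, and let $\pi(\alpha)\pi(\beta)\neq0$. Then $s\geq0$ and $w^sT(t,g)=0$.}

{\bf Proof.} Let $\zeta\in T(t,g)$. Then $\beta\zeta\in T(\delta,g)$, which is zero by (\ref{init}). Hence $(\alpha\beta)\zeta=0$. Deform the word of $\alpha\beta$, keeping its time $\delta$, to a word $\sg$ with non-negative letters. Since $\pi(\alpha\beta)\neq0$, we have $s\geq0$, and $\alpha\beta$ becomes a non-zero multiple of $w^s1_\sg$. So $1_\sg\cdot w^s\zeta=0$. Multiplication by $1_\sg$ is an isomorphism on $M(t,g)$, because $[t,t+\delta]$ is regular for $g$.\hb

\st{Proposition 3.6.} {\it The continuation map $T(t,g)\to T(t',g)$ vanishes if $t'\geq t+C$. The function $b(t,g)$ is bounded on $t>0$.}

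{\bf Proof.} We may move $t$ slightly so that it is regular for $I$ as well. Take $\delta$ small. By Lemma 3.2(i) and monotonicity, there are $\alpha$ and $\beta$ as in Lemma 3.5 of even degrees, with $s\leq n+1$. Thus $w^{n+1}T(t,g)=0$. By Lemma 3.2(iii), continuation from $t$ to $t'$ is multiplication by a class divisible by $w^{n+1}$, so it kills $T(t,g)$. Therefore $b(t,g)\leq\sum_{t<t_0<t+C+1}\dim L(t_0,g)$ for $t>0$. The right side is bounded since $\T(\Sg)$ is finite.\hb

\st{Proposition 3.7.} {\it If $pt$ is regular for $g^p$, then}
\begin{equation}\label{smith}
b(pt,g^p)\geq\sum_{f\in\Ga_p}b(t,gf).
\end{equation}

{\bf Proof.} Note that $t$ is regular for each $gf$. Take $E=E_{pN,g^p}$ and the word with $pN$ letters $h_{t/N}$. Let $V$ be the complement of its cone, and $M=M(pt,g^p)$. With $\rho$ the shift, the maps $S_f=(gf)^{-1}\rho^N$, $f\in\Ga_p$, satisfy $S_f^p=1$ and preserve $F$. So the group $G=\Ga_p\times\langle S_I\rangle\cong\Z_p^2$ acts on $(E,V)$. Its isotropy groups on $E\setminus\{0\}$ are trivial or of the form $\langle S_f\rangle$. The fixed space of $S_f$ is $E_{N,gf}$, and there $F$ is $p$ times the function defining $M(t,gf)$.

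Let $u\in H^2(BG)$ be the first Chern class of a character with kernel $\Ga_p$. Let $w_f\in H^2(BG)$ be the class pulled back from $w$ by $G\to G/\langle S_f\rangle=\Ga_p$. The $w_f$ are the $p$ elements of $w_I+\F_pu$, and $H^*(BG)$ is free over ${\cal A}=\F_p[u,w_I]$. Consider the finitely generated ${\cal A}$-module ${\cal M}=H^*_G(E,V)$, and let ${\cal K}$ be the kernel of ${\cal M}\to H^*(BG)$.

By the localization theorem (Section III.3 of \cite{tD}), a power of $\prod_fw_f$ annihilates $H^*_G(V)$, and hence ${\cal K}$. So ${\cal K}$ is the ${\cal A}$-torsion submodule of ${\cal M}$, and it is finitely generated over $\F_p[u]$. By the same theorem, after localization at the prime ideal $(w_f)$ the module ${\cal M}$ agrees with
$$ H^*_G(E^{S_f},V^{S_f})=M(t,gf)\otimes H^*(B\langle S_f\rangle). $$
Here $w_f$ acts as $w$ on the first factor, and the second factor is free of rank two over $\F_p[u]$. The localized torsion thus has dimension $2b(t,gf)$ over $\F_p(u)$. Summing over $f$ gives
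\begin{equation}\label{low}
\dim{\cal K}/u{\cal K}\geq{\rm rank}_{\F_p[u]}{\cal K}=2\sum_fb(t,gf).
\end{equation}

Since ${\cal M}/{\cal K}$ is torsion-free, ${\cal K}/u{\cal K}$ embeds in ${\cal M}/u{\cal M}$. By the Gysin sequence, the latter embeds in ${\cal N}=H^*_G(E\times S^1,V\times S^1)$, where $G$ acts on $S^1$ by the character defining $u$. Being finite dimensional, ${\cal K}/u{\cal K}$ lies in the $w_I$-torsion of ${\cal N}$.

Now ${\cal N}$ is the cohomology of the mapping torus of a generator $S$ of $G/\Ga_p$, acting on the Borel construction for $\Ga_p$. The Wang sequence is an exact sequence of $\F_p[w]$-modules
$$ 0\to M/(S-1)M\to{\cal N}\to\ker(S-1)\to0. $$
As $\pi\circ S=\pi$, we have $(S-1)M\subset T(pt,g^p)$. So the torsion of each outer term has dimension at most $b(pt,g^p)$. Hence $\dim{\cal K}/u{\cal K}\leq2b(pt,g^p)$, and (\ref{smith}) follows from (\ref{low}).\hb

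\section{Proof of the main results}

There is nothing to prove when $\T(\Sg)$ is infinite, so we keep the assumptions of Section 3. We first find long intervals on which the torsion is under control.

\st{Proposition 4.1.} {\it For each prime $p\mid k$ there is a bounded open interval $U\subset(0,\infty)$ with the following properties. For every $l\geq0$ and every regular $t\in U_l=p^lU$,

(i) $b(t,g)=0$ if $p$ divides the order of $g$;

(ii) $b(t,I)=\max_{t'>0}b(t',I)$.}

{\bf Proof.} Call $t>0$ generic if no $p^lt$, $l\geq0$, lies in any $\Spec_g$. Generic times are dense and $b$ is locally constant, so it suffices to consider them.

Let $\Ga'$ be the set of elements of order prime to $p$. It is permuted by $g\mapsto g^p$. Put $\bar b(t)=\sum_{g\in\Ga'}b(t,g)$. By (\ref{smith}),
\begin{equation}\label{mono}
b(pt,I)\geq b(t,I),\qquad \bar b(pt)\geq\bar b(t)+\sum_{g\in\Ga'}\ \sum_{f\in\Ga_p\setminus\{I\}}b(t,gf).
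\end{equation}
Both $b(\cdot,I)$ and $\bar b$ are bounded, by Proposition 3.6. Among the generic times maximizing $b(\cdot,I)$, choose one that maximizes $\bar b$. Let $U$ be an interval around it which misses all the sets $\Spec_g$.

For generic $t\in U$, (\ref{mono}) shows that $b(p^lt,I)$ is independent of $l$, and then that $\bar b(p^lt)$ is too. This proves (ii). It also shows that the double sum vanishes at each $p^lt$, which is (i) when $p^2$ does not divide the order of $g$. If $p^{a+1}$ is the exact power of $p$ dividing the order of $g$, then (\ref{smith}) gives $b(p^lt,g)\leq b(p^{l+a}t,g^{p^a})=0$.\hb

\medskip
Let $(\tau_j,y_j)$, $1\leq j\leq r$, be the symmetric closed characteristics. Write $a_j=\tau_j/k$ and $\Delta_j=\Delta_{y_j}$. There is a unit $c_j$ modulo $k$ with $Py_j(t)=y_j(t+c_ja_j)$. Put $K_j=2k$ if $k$ is odd and $y_j$ is alternating, and $K_j=k$ otherwise. Thus $r_0={}^\#\{j\mid K_j=k\}$.

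The pair $(y_j,m)$ has class $P^\ga$ if and only if $m\equiv\ga c_j\pmod k$. Whichever prime $p\mid k$ is used, it is visible if and only if $K_j=k$ or $m$ is odd. So the visible pairs $(y_j,m)$ of class $P^\ga$ form one progression
$$ m\equiv m_j(\ga)\pmod{K_j},\qquad0<m_j(\ga)\leq K_j. $$
By Lemma 2.2 the parity of $I_{y_j}(m)$ is constant along it. For $k\nmid\ga$ we have $m_j(-\ga)=K_j-m_j(\ga)$.

The following proposition is the main step. In its proof and below, the terms $O(1)$ are bounded independently of $l$.

\st{Proposition 4.2.} {\it (i) We have $r\geq1$, and every $y$ with $d_y>1$ is symmetric.

(ii) All $\Delta_j$ are positive, and $\sum_j(K_j\Delta_j)^{-1}=\frac12$.

(iii) Every visible pair of class $g\neq I$ has even index.

(iv) For all $\ga\not\equiv0\pmod k$,}
\begin{equation}\label{key}
\sum_{j=1}^rB\Big(\frac{m_j(\ga)}{K_j}\Big)=\sum_{i=1}^nB\Big(\frac{\ga\ell_i}k\Big).
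\end{equation}

{\bf Proof.} Since $\ka(t,P)\to\infty$, the set $\Spec_P$ is not empty, so $r\geq1$. Suppose $d_y>1$, and take a prime $p\mid d_y$. For large $l$ there is $m\equiv1\pmod{2d_y}$ with $ma_y\in U_l$. The pairs $(y,m)$ and $(Py,m)$ are visible and have the same class $g_y$ and the same time. By Proposition 4.1(i) and Lemma 3.4(iv) they coincide. As $\Ga_p\subset\Ga_y$, this means that $y$ is symmetric. So (i) holds, and all pairs of class $g\neq I$ come from $y_1,\dots,y_r$.

Fix $g=P^\ga\neq I$ and a prime $p$ dividing its order. By Proposition 4.1(i) and Lemma 3.4(iv), the visible pairs of class $g$ with times in $U_l$ have distinct times, and their indices increase by exactly $2$ from each to the next. For large $l$, each of the $r$ progressions is represented among them. So all visible pairs of class $g$ have indices of the same parity $\varepsilon(\ga)\in\{0,1\}$. Moreover, with $\lambda=\sum_j(K_ja_j)^{-1}$,
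\begin{equation}\label{dens}
\ka(t',g)-\ka(t,g)=2\lambda(t'-t)+O(1)\qquad\mbox{for regular }t,t'\in U_l.
\end{equation}
The index of such a pair is the value of $\ka(\cdot,g)$ just before its time. Comparing (\ref{dens}) with (\ref{iter}) and letting $l\to\infty$, we get $\Delta_j=2\lambda a_j$. This proves (ii).

Let $Z_\ga(s)=\sum e^{-sI_{y_j}(m)}$, the sum being taken over all visible pairs of class $P^\ga$. By (\ref{abel}) and (ii), for every $\ga$, including $\ga=0$,
\begin{equation}\label{Z}
Z_\ga(s)=\frac1{2s}+\frac12+D(\ga)+o(1),\qquad D(\ga)=A(P^\ga)+\sum_{j=1}^r\Big(\frac12-\frac{m_j(\ga)}{K_j}\Big).
\end{equation}
Let $g=P^\ga\neq I$ again. The function $\ka(t,g)$ starts from $0$ at $t=0$ and tends to infinity. By Lemma 3.4(ii), each of the numbers $-\varepsilon(\ga),\,2-\varepsilon(\ga),\,4-\varepsilon(\ga),\dots$ is the index of a visible pair of class $g$. Hence
$$ Z_\ga(s)\geq\frac{e^{\varepsilon(\ga)s}}{1-e^{-2s}}=\frac1{2s}+\frac{1+\varepsilon(\ga)}2+O(s), $$
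so that $D(\ga)\geq\varepsilon(\ga)/2\geq0$. This holds for all $\ga\not\equiv0$, while $D(-\ga)=-D(\ga)$. Therefore $\varepsilon(\ga)=0$ and $D(\ga)=0$, which are (iii) and (iv).\hb

\st{Proposition 4.3.} {\it Fix a prime $p\mid k$. The following are equivalent:

(i) all closed characteristics are symmetric;

(ii) $b(t,I)=0$ for all regular $t>0$;

(iii) $r_0\geq n$.

\noindent When they hold, $r_0=n$, and the visible pairs of class $I$ have distinct times and, in order of increasing time, the indices $0,2,4,\dots$.}

{\bf Proof.} Let $N_l$ be the number of visible pairs $(y_j,m)$, $1\leq j\leq r$, of class $I$ with times in $U_l$. Then $N_l=\lambda|U_l|+O(1)$. By Lemma 3.2(ii) and (\ref{dens}) for a generator $g$ of $\Ga_p$,
\begin{equation}\label{total}
\mbox{the increase of $\ka(\cdot,I)$ over $U_l$ is }2N_l+O(1).
\end{equation}

(i)$\Rightarrow$(ii). Here $\sum_{t_0\in U_l}\dim L(t_0,I)=2N_l$. By (\ref{total}) and Lemma 3.4(i), continuation fails to be an isomorphism on $T(\cdot,I)$ at only $O(1)$ points of $U_l$. For large $l$ some subinterval of length $C+1$ avoids these points. Proposition 3.6 shows that $b(\cdot,I)=0$ there. Now Proposition 4.1(ii) gives (ii).

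(ii)$\Rightarrow$(i), (iii). The last assertion of the proposition follows from Lemma 3.4(iv) and (\ref{init}). For any $y$ the pair $(y,d_y)$ is visible, so by Lemma 3.4(iii) and (iv) we have $p\mid d_y$. Thus $y$ is symmetric, by Proposition 4.2(i). Furthermore $Z_0(s)=(1-e^{-2s})^{-1}$, so $D(0)=0$ in (\ref{Z}). Since $A(I)=n/2$ and $m_j(0)=k$, this says $n-r_0=0$.

(iii)$\Rightarrow$(ii). By Proposition 4.1(ii), $e_0=e_1$ in Lemma 3.4 at each point of $U_l\cap\Spec_I$. Since $\dim L(t_0,I)$ is even, the jump of $\ka(\cdot,I)$ at such a point is $0$ or $2$. By Lemma 3.4(iii) and Proposition 4.2(i), it is at most twice the number of visible pairs $(y_j,m)$ with that time. By (\ref{total}), equality fails at only $O(1)$ points of $U_l$.

Put $\eta=\tau_{\min}/5$. Consider the numbers $t_*$ whose distance from $\tau\Z$ is less than $\eta$ for every $(\tau,y)\in\T(\Sg)$. By uniform recurrence of linear flows on tori, they form a relatively dense subset of $\R$. So for large $l$ we can find such a $t_*$ with $[t_*-\eta,t_*+\eta]\subset U_l$, and with equality at all points of this interval. Each $y_j$ with $K_j=k$ contributes a visible pair to the interval. Writing $t=t_*+\eta$ and $\delta=2\eta$, we obtain
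$$ \ka(t,I)-\ka(t-\delta,I)\geq2r_0\geq2n. $$
The times $t-\delta$, $(0,\delta]$ and $[t,t+\delta]$ are regular for $I$. Put $q=\ka(t,I)$. For odd $p$ it is even, by Lemma 3.4(iii). By Lemma 3.2(i),
$$ \ka(\delta-t,I)\geq-2n-\ka(t-\delta,I)\geq-q. $$
So there are $\alpha\in M(t,I)$ of degree $q$ and $\beta\in M(\delta-t,I)$ of degree $-q$ with $\pi(\alpha)\pi(\beta)\neq0$. Lemma 3.5 with $s=0$ gives $b(t,I)=0$. Since $t\in U_l$, Proposition 4.1(ii) yields (ii).\hb

\st{Proof of Theorem 1.1.}

(a) By (\ref{nr}), $k\geq3$. If $K_j=k$, the $j$-th term on the left of (\ref{key}) is $B_{c_j}(\ga)$. If $K_j=2k$, write $c_j\equiv2c_j'\pmod k$. Then $m_j(\ga)\equiv k+2\ga c_j'\pmod{2k}$. As $B(x+\frac12)=B(2x)-B(x)$, the term equals $B_{2c_j'}(\ga)-B_{c_j'}(\ga)$. Thus (\ref{key}) reads
\begin{equation}\label{key2}
\sum_{K_j=k}B_{c_j}+\sum_{K_j=2k}(B_{2c'_j}-B_{c'_j})=\sum_{i=1}^nB_{\ell_i}.
\end{equation}
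Let $X$ be the set of residues $\ell_1,\dots,\ell_n$. By (\ref{nr}), $X\cap(-X)=\emptyset$. So by Lemma 2.3 there is a linear functional $\Lambda$ with $\Lambda(B_a)=\pm1$ for $a\in\pm X$, and $\Lambda(B_a)=0$ for the other units $a$.

The second sum in (\ref{key2}) occurs only for odd $k$. In that case (\ref{nr}) says that $\Lambda(B_a)$ and $\Lambda(B_{2a})$ never have opposite signs. So $\Lambda$ is at most $1$ on each of the $r$ terms on the left of (\ref{key2}), while it equals $n$ on the right. Hence $r\geq n$.

(c) If all closed characteristics are symmetric, then ${}^\#\T(\Sg)\geq r_0=n$ by Proposition 4.3. Otherwise, by Proposition 4.2(i), the non-symmetric ones fall into $\Ga$-orbits of size $k$, and ${}^\#\T(\Sg)\geq r+k\geq3$.

(b) By the preceding paragraph it suffices to show that, for $k\geq3$, the non-symmetric closed characteristics cannot form a single $\Ga$-orbit. Suppose that they do.

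An iterate is called good unless it is an even iterate of an alternating closed characteristic. We use the following standard fact; see Proposition 3.3 of \cite{GG} and also \cite{Vit}. There is a chain complex over $\Q$, generated by the good iterates and graded by $\mu$, whose homology is $\Q$ in degrees $n+1,n+3,\dots$ and zero in the other degrees.

By Proposition 4.2(iii), $I_{y_j}(1)$ is even, and for even $k\geq4$ so is $I_{y_j}(2)$. Hence the good iterates of $y_j$ correspond to the visible pairs $(y_j,m)$ of class $I$, and all have $\mu\equiv n+1\pmod2$. By Proposition 4.2(ii), the number of symmetric generators of degree at most $x$ is $x/2+O(1)$ as $x\to\infty$. The homology in these degrees also has dimension $x/2+O(1)$.

The non-symmetric generators all have the same parity. If it is that of $n+1$, the differential vanishes. If it is that of $n$, each of them cancels against a symmetric generator of adjacent degree. In both cases the number of non-symmetric generators of degree at most $x$ is bounded independently of $x$. This is absurd, since there are infinitely many of them. Thus ${}^\#\T(\Sg)\geq r+2k\geq2k+1\geq n$ whenever a non-symmetric closed characteristic exists.\hb

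\st{Proof of Theorem 1.2.}

Let $\T(\Sg)$ be finite. As $k$ is even, $r_0=r$, and $r\geq n$ by Theorem 1.1(a). By Proposition 4.3 there are exactly $n$ closed characteristics, and all are symmetric. Every pair is visible, so the periods $m\tau_j$ are pairwise distinct. Hence $\tau_i/\tau_j\notin\Q$ for $i\neq j$. By the same proposition,
$$ \mu(y_j,m)=n+1+2\,{}^\#\{(i,m')\mid m'\tau_i<m\tau_j\}, $$
which is (\ref{ell}). In particular $\Sg$ is dynamically convex. By Theorem A of \cite{CGGM}, a non-degenerate dynamically convex hypersurface with a hyperbolic closed characteristic has infinitely many closed characteristics. So no $y_j$ is hyperbolic.\hb

\st{Proof of Theorem 1.3.}

By Proposition 4.3, $r_0\geq n$ implies $r_0=n$, and this happens exactly when all closed characteristics are symmetric. The last assertion is Proposition 4.2(i).\hb

\end{document}
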